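\documentclass[preprint,10pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PR}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\LT}{\mathfrak{L}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Leb}{\operatorname{Leb}}
\def\al{\alpha}
\def\be{\beta}
\def\ga{\gamma}
\def\de{\delta}
\def\eps{\varepsilon}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{Prop}[thm]{Proposition}

\begin{document}
\begin{frontmatter}
\title{Linear Fractional Stable Motion: large deviations of the occupation measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the Donsker--Varadhan large deviation principle for occupation measures from symmetric stable L\'evy processes to Linear Fractional Stable Motion (LFSM), which is not Markovian. The result holds for every stability index $\al\in(0,2)$, every Hurst parameter $H\in(0,1)$ and every dimension. The main obstacle is that exponentially large jumps of the driving noise are not negligible at this speed, and that their influence never disappears. We remove them by differential operators and show that, at a suitable scale, the path can be cut into blocks which can be reassembled at a small cost. As consequences we obtain the functional law of the iterated logarithm for the occupation measure, and the exact logarithmic tail and the law of the iterated logarithm of the local time.
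\end{abstract}

\begin{keyword}
Linear Fractional Stable Motion \sep Occupation measure \sep Large deviations \sep Law of the iterated logarithm \sep Local time.
\MSC[2020] 60F10 \sep 60G22 \sep 60G52 \sep 60F15
\end{keyword}
\end{frontmatter}

\section{Introduction and main results}

Donsker and Varadhan \cite{DV75} determined the exponential cost, for a Markov process, of distributing its time in space according to a prescribed measure. For symmetric stable L\'evy processes they derived from this a functional law of the iterated logarithm \cite{DV77}, with applications to local times. Linear Fractional Stable Motion (LFSM) is the standard self-similar process with stationary increments that combines heavy tails and memory \cite{ST}. The question addressed here is whether these two theorems survive in the presence of such memory.

The following notation is kept throughout.
\begin{enumerate}
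\item $\al\in(0,2)$, $H\in(0,1)$ and $\be:=H-1/\al$. We assume that $\be\neq0$, since $\be=0$ is the Markov case.
\item $Z=\{Z(s):s\in\R\}$ is a c\`adl\`ag symmetric $\al$-stable L\'evy process in $\R^d$ with $Z(0)=0$. Its L\'evy measure is the image of $|r|^{-1-\al}dr\,\Gamma(d\theta)$, $r\in\R$, under $(r,\theta)\mapsto r\theta$. Here $\Gamma$ is a finite measure on the unit sphere whose support spans $\R^d$. The increments of $Z$ before time $u$ generate the $\sigma$-field $\F_u$.
\item $\M$ is the compact space of the measures on $\R^d$ of mass at most $1$, with the vague topology.
\end{enumerate}
LFSM (we take a measurable version) and its occupation measure are
\[
X(t):=\int_{-\infty}^t\big\{(t-s)^\be-(-s)_+^\be\big\}\,dZ(s),\qquad L_T:=\frac1T\int_0^T\de_{X(t)}\,dt .
\]
The paths of $X$ are continuous if $\be>0$, and unbounded on every interval if $\be<0$.

Let us recall the closest results outside the Markov setting. Lifshits and Simon \cite{LS} proved that small deviation constants exist for fractional stable processes under many semi-norms. Chen, Li, Rosi\'nski and Shao \cite{CLRS} found the logarithmic tails and the laws of the iterated logarithm of the local time and of the intersection local time of fractional Brownian motion; see also \cite{Song} for other homogeneous functionals of Gaussian processes. These works treat real-valued functionals for which a subadditivity inequality is available. Le\'on and Rouault \cite{LR} treat occupation measures of stationary increment processes. To our knowledge, no large deviation principle for $L_T$ has been obtained for any LFSM with $\be\ne0$.

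Two difficulties have to be overcome.
\begin{itemize}
\item The event that $L_T$ is close to a given measure is neither convex nor symmetric in the path. Thus Anderson's inequality, used in \cite{LS} to discard the past, does not apply. The Cameron--Martin formula used in \cite{CLRS} is not available either.
\item A jump of size $e^{cT}$ has probability about $e^{-\al cT}$, so the noise cannot be truncated at a polynomial level. Several such jumps can nearly cancel and leave a bounded but oscillating drift. One has to show that this is not a cheap way of steering $X$.
\end{itemize}

Our main results are as follows.

\begin{thm}\label{th1}
For every $V\in C_0(\R^d)$ the limit
\[
\Lambda(V):=\lim_{T\to\infty}\frac1T\log\E\exp\int_0^TV(X(t))\,dt
\]
exists. Set $\I(\mu):=\sup_V\{\int V\,d\mu-\Lambda(V)\}$. For every open $\mathcal U\subset\M$ and every closed $\mathcal C\subset\M$,
\[
\liminf_{T\to\infty}\frac1T\log\PR(L_T\in\mathcal U)\ge-\inf_{\mathcal U}\I,\qquad
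\limsup_{T\to\infty}\frac1T\log\PR(L_T\in\mathcal C)\le-\inf_{\mathcal C}\I .
\]
\end{thm}

\begin{thm}\label{th2}
The convex function $\I$ has the following properties.
\begin{itemize}
\item[(i)] It is translation invariant. If $\mu_c$ is the image of $\mu$ under $x\mapsto cx$, $c>0$, then $\I(\mu_c)=c^{-1/H}\I(\mu)$.
\item[(ii)] If $\I(\mu)<\infty$, then $\mu$ has a density $f$, and $\I(\mu)\ge c\int f^{1+1/(Hd)}$ for a constant $c>0$. The only zero of $\I$ is $\mu=0$.
\item[(iii)] The probability measures $\mu$ with $\I(\mu)<\infty$ are dense in $\M$.
\end{itemize}
\end{thm}

\begin{thm}\label{th3}
Let $\psi(t):=(t/\log\log t)^H$ and $\widehat L_t:=t^{-1}\int_0^t\de_{X(s)/\psi(t)}\,ds$. Almost surely, the set of limit points of $\widehat L_t$ in $\M$, as $t\to\infty$, is $\{\I\le1\}$.
\end{thm}

\begin{cor}\label{cor}
Assume that $Hd<1$ and let $\LT(t)$ be the local time of $X$ at $0$ on $[0,t]$. There is $\vartheta\in(0,\infty)$ such that
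\[
\lim_{x\to\infty}\frac{\log\PR(\LT(1)\ge x)}{x^{1/(Hd)}}=-\vartheta,\qquad
\limsup_{t\to\infty}\frac{\LT(t)}{t^{1-Hd}(\log\log t)^{Hd}}=\vartheta^{-Hd}\quad\text{a.s.}
\]
\end{cor}

We do not obtain a closed formula for $\I$, such as the Dirichlet form of the Markov case. The proof uses the jumps of $Z$, so it does not cover $\al=2$.

Several of our tools are classical. Pathwise integration by parts for LFSM goes back to Takashima \cite{Tak}. The operator $\mathcal D_Q$ below is of Jordan--Pochhammer type \cite{Ince}. Averaging local growth exponents of an analytic function is an idea of Donnelly and Fefferman \cite{DF}. Passing a residual error from one block to the next is the feedback principle of sigma-delta quantization \cite{DD}.

Section~\ref{sec2} contains the proof of Theorem~\ref{th1}; its central step is Proposition~\ref{prop:reg}. Theorem~\ref{th2} is proved in Section~\ref{sec3}, and the last two results in Section~\ref{sec4}.

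\section{Proof of Theorem~\ref{th1}}\label{sec2}

The constants $c,C>0$ may change from line to line. They depend only on $H$, on the law of $Z$, and on the parameters shown as subscripts. The open disc of centre $z$ and radius $r$ is $\Delta(z,r)$. Powers are principal, and holomorphic functions other than the polynomials $Q$ take values in $\C^d$.

\subsection{Decomposition of the process}

For $u<v$, $t>u$ and $z\in\C\setminus(-\infty,v]$, set
\[
Y_u(t):=\int_u^t(t-s)^\be dZ(s),\qquad Y:=Y_0,\qquad \Phi_{u,v}(z):=\int_{(u,v]}(z-s)^\be dZ(s).
\]
Let $\Psi_0(z):=\int_{-\infty}^0\{(z-s)^\be-(-s)^\be\}\,dZ(s)$, and define $\Psi_u$ for all $u\in\R$ by $\Psi_v-\Psi_u=\Phi_{u,v}$. Almost surely, $|Z(s)|=O(|s|^{1/\al+\eps})$ at infinity for each $\eps>0$. Integration by parts therefore shows that $\Psi_u$ is holomorphic on $\C\setminus(-\infty,u]$ and grows at most polynomially on $\{\Re z\ge u+1\}$. In particular, the probability of
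\[
\Omega_T:=\big\{|\Psi_1(z)|\le\exp(T^{1/3})\text{ for }\Re z\ge2,\ |z|\le4T\big\}\in\F_1
\]
tends to $1$. For $u\ge0$, almost surely,
\begin{equation}\label{dec}
X(t)=\Psi_u(t)+Y_u(t)\quad\text{for almost every }t>u .
\end{equation}
The first term is $\F_u$-measurable and the second is independent of $\F_u$. Since $Y(t)$ has the law of $ct^HZ(1)$,
\begin{equation}\label{dens}
Y_u(t)\text{ has a density bounded by }C(t-u)^{-Hd}.
\end{equation}

Let $Z^0$ be $Z$ deprived of its jumps of norm larger than $1$. For an integer $m$, set
\[
c_m:=1+\sup_{m\le t\le m+1}|Z^0(t)-Z^0(m)|+\sum\big(1+\log|Z(s)-Z(s-)|\big),
\]
where the sum is over the jumps of norm larger than $1$ in $(m,m+1]$. These variables are i.i.d.\ and have a finite exponential moment. Write $c(u,v]:=\sum_{u\le m<v}c_m$ and
\[
\de_v(z):=\min\{1,\dist(z,(-\infty,v])\}.
\]
A \emph{kernel based at $s$} is a function $z\mapsto x(z-s)^\be$ with $x\in\R^d$. For $a\ge0$, let $\Phi^a_{u,v}$ be $\Phi_{u,v}$ minus the kernels produced by the jumps of norm larger than $e^a$. For integers $u<v$, integration by parts gives
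\begin{equation}\label{small}
|\Phi^a_{u,v}(z)|\le Ce^a\,c(u,v]\,\big(L/\de_v(z)\big)^C\quad\text{if }v-u\le L,\ |z-v|\le L .
\end{equation}

\begin{lemma}\label{lem:H}
Let $M_0,\eta>0$. There are $M,K$ such that, for all large integers $T$, the following hold outside an event of probability $e^{-M_0T}$.
\begin{itemize}
\item[(H1)] $c(-20T,2T]\le MT$.
\item[(H2)] On $\Delta(0,10T)$, the function $\Psi_{-20T}$ is the sum of a constant, of at most $T^{3/5}$ kernels based in $(-\infty,-20T]$, and of a function bounded by $e^{2\sqrt T}$.
\item[(H3)] $\sum_{0\le n<T}\Leb\{t\in[n+1,n+2]:|Y_n(t)|>K\}\le\eta T$.
\end{itemize}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:H}]
Chernoff's bound gives (H1). It also gives (H3): the terms of a given parity are i.i.d., lie in $[0,1]$, and have a mean that tends to $0$ as $K\to\infty$.

For (H2), let $T_i:=20T2^i$, $i\ge0$. Rescale the noise on $(-2T_i,-T_i]$ to a unit interval, and let $c_i'$ be the corresponding copy of $c_0$. Set aside the jumps whose rescaled norm exceeds $e^{\sqrt T}2^{i(1-H)/2}$. Their total number is Poisson with mean at most $Ce^{-\al\sqrt T}$, so it exceeds $T^{3/5}$ with probability at most $\exp(-cT^{11/10})$.

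For $|z|\le10T$, the function $s\mapsto(z-s)^\be-(-s)^\be$ has supremum and variation at most $CTT_i^{\be-1}$ on the $i$-th interval. Hence the remaining noise contributes at most $CTe^{\sqrt T}\sum_i2^{-i(1-H)/2}c_i'$. By Jensen's inequality the last sum has an exponential moment, so it exceeds $T^2$ with probability at most $Ce^{-cT^2}$.
\end{proof}

\subsection{Study of the influence of a short interval}

We show that the noise on a short interval can imitate an analytic function of size $e^A$ at a cost $A^2$. Set $M_i:=\int_{(-1,0]}(-s)^idZ(s)$ and $Z^*:=\sup_{[-1,0]}|Z|$. Then $|M_i|\le2Z^*$.

\begin{lemma}\label{lem:mom}
There is $C_0\ge1$ such that, if $1\le N\le A$ and $m_0,\dots,m_N\in\R^d$ satisfy $\|m\|:=\max_i|m_i|\le e^A$, then
\[
\PR\Big(\max_{i\le N}|M_i-m_i|\le e^{-A},\ Z^*\le C_0^N(1+\|m\|)\Big)\ge e^{-C_0A^2}.
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:mom}]
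For $\Gamma$-almost every $\theta$ one has $\inf_{r\le1}r^{-d}\,\Gamma(|\cdot-\theta|\le r)>0$. Choose a basis $\theta_1,\dots,\theta_d$ of such points. Write $Z=Z'+Z''$ with independent terms, where $Z'$ is compound Poisson with intensity $\min(1,|r|^{-1-\al})\,dr\,\Gamma(d\theta)$. With probability at least $1/2$, the process $Z''$ is bounded by a constant on $[-1,0]$. Condition on such a path.

Require that $Z'$ have exactly $d(N+1)$ jumps in $(-1,0]$, indexed by $0\le j\le N$ and $1\le l\le d$, and that the time and direction of jump $(j,l)$ be within $e^{-C_1N}$ of $-(j+\frac12)/(N+1)$ and $\theta_l$. This has probability at least $e^{-CN^2}$. Given the times and directions, the signed radii are i.i.d.\ with density $c\min(1,|r|^{-1-\al})$.

The first $N+1$ moments of $Z'$ are the image of the vector of radii under a matrix $\mathcal A$. This matrix is a perturbation of the tensor product of $(\theta_1,\dots,\theta_d)$ with a Vandermonde matrix with equally spaced nodes. By Lagrange's formula, the inverse of that product has norm at most $C^N$. So, for $C_1$ large, $\|\mathcal A^{\pm1}\|\le C^N$.

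The radii giving exactly $M_i=m_i$ are therefore bounded by $C^N(1+\|m\|)$. The event in the lemma occurs when the radii lie in a cube of side $C^{-N}e^{-A}$ around them, and this has probability at least $e^{-CNA}$.
\end{proof}

From now on $b:=4C_0$.

\begin{Prop}\label{prop:steer}
Let $\lambda>b$, $g\ge1$ and $A\ge1+\log g$. Below, $h$ is deterministic and real on the positive axis.
\begin{itemize}
\item[(i)] Let $h$ be holomorphic and bounded by $e^A$ on $\{\Re z>g,\ |z|<2\lambda g\}$. With probability at least $e^{-C_\lambda A^2}$,
\[
\sup_{[-g,0]}|Z|\le e^{C_\lambda A}\quad\text{and}\quad\sup_{[bg,\lambda g]}|\Phi_{-g,0}-h|\le e^{-A}.
\]
\item[(ii)] Let $z^{-\be}h(z)$ extend to a holomorphic function bounded by $e^A$ on $\{\dist(z,[-\lambda g,0])>g\}\cup\{\infty\}$. With probability at least $e^{-C_\lambda A^2}$, there are $x_0,x_1,x_2\in\R^d$ of norm at most $e^{-A}$ such that
\[
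\Big|\Phi_{-g,0}(t)-h(t)-\sum_{i=0}^2x_it^{\be-i}\Big|\le e^{-A}t^{-2}\quad\text{for all }t\ge bg .
\]
\end{itemize}
\end{Prop}

\begin{proof}[Proof of Proposition~\ref{prop:steer}]
Scaling only introduces fixed powers of $g$. We may thus take $g=1$, after multiplying $A$ by a constant.

The function $\varphi(y):=y^\be h(1/y)$ is holomorphic and bounded by $C_\lambda e^A$ on a fixed neighbourhood of the interval $[1/\lambda,1/b]$ in case (i), and $[0,1/b]$ in case (ii). There is a polynomial $P(y)=\sum p_iy^i$ of degree at most $C_\lambda A$, with $p_i\in\R^d$ and $|p_i|\le e^{C_\lambda A}$, such that $|\varphi-P|\le e^{-A}y^3/4$ on this interval. In case (i), truncate the Chebyshev series of $\varphi$, which converges geometrically. In case (ii), do the same after subtracting the Taylor polynomial of degree $2$ and dividing by $y^3$.

With $y=1/t$, one has $\Phi_{-1,0}(t)=t^\be\sum_{i\ge0}\binom{\be}{i}M_iy^i$. Since $\be<1$ and $\be\neq0$, the numbers $|\binom\be i|^{\pm1}$ are at most $C(i+1)^C$. Set $m_i:=p_i/\binom\be i$, with $p_i=0$ beyond the degree of $P$. Then $\|m\|\le e^{C_\lambda A}$, whatever the value of $N\ge\max(2,\deg P)$.

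Apply Lemma~\ref{lem:mom} with $A'$ in place of $A$. On the resulting event, for $0\le y\le1/b$,
\[
\sum_{i>N}\Big|\binom\be iM_i\Big|y^i\le CN^C4^{-N}(1+\|m\|)\,y^3,\qquad
\sum_{3\le i\le N}\Big|\binom\be iM_i-p_i\Big|y^i\le Ce^{-A'}y^3 .
\]
Moreover $x_i:=\binom\be iM_i-p_i$ has norm at most $Ce^{-A'}$ for $i\le2$. Choose first $N$ and then $A'$ to be large multiples of $A$. Since $t^\be y^3\le t^{-2}$, both assertions follow.
\end{proof}

\subsection{Study of the influence of the past}

This subsection is deterministic. Fix $K\ge1$ and $\eta\in(0,1)$. An integer $n\in[0,T)$ is \emph{good} if
\[
\Leb\{t\in[n+1,n+2]:|\Psi_n(t)|\le K\}\ge\eta .
\]
It is \emph{$(\rho,A)$-regular} if
\[
\log|\Psi_n(z)|\le A\big(1+\log(1/\de_n(z))\big)\quad\text{for all }z\in\Delta(n,6\rho)\setminus(-\infty,n].
\]

\begin{Prop}\label{prop:reg}
Let $M,\eps,\rho_0>0$. There is a finite set $\mathcal R$ of integers larger than $\rho_0$ with the following property. For all large $T$ and every path satisfying (H1) and (H2), there is $\rho\in\mathcal R$ such that all but at most $4\eta T$ of the good integers are $(\rho,\eps\sqrt\rho)$-regular.
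\end{Prop}

In view of Proposition~\ref{prop:steer}, the size $\eps\sqrt\rho$ is exactly what makes the cost of a cut small compared with $\rho$. The proof requires three lemmas.

Let $\ga:=\be-1<0$ and $(\ga)_i:=\ga(\ga-1)\cdots(\ga-i+1)$. Note that $(|(\ga)_i|/i!)^{\pm1}\le C(i+1)^C$. For a scalar polynomial $Q$ of degree $k$, define
\[
\mathcal D_Qv(z):=\sum_{i=0}^k(-1)^i\frac{Q^{(i)}(z)}{i!}\,\frac{v^{(k-i)}(z)}{(\ga)_{k-i}}.
\]
Taylor's formula for $Q$ gives
\begin{equation}\label{kill}
\mathcal D_Q\big[(z-s)^\ga\big]=Q(s)(z-s)^{\ga-k}.
\end{equation}
Thus $w\mapsto\mathcal D_Qw'$ annihilates the constants and the kernels based at the zeros of $Q$, however large their coefficients are.

\begin{lemma}\label{lem:disc}
If $v$ is holomorphic on $\Delta(\zeta,r)$ and $G:=\mathcal D_Qv$, then
\[
\sup_{\Delta(\zeta,r/2)}|v|\le C^{k+1}\bigg(\sup_{\Delta(\zeta,r/10)}|v|+r^k\,\frac{\sup_{\Delta(\zeta,r)}|G|}{\sup_{\Delta(\zeta,r)}|Q|}\bigg).
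\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:disc}]
We may assume that $\zeta=0$, $r=1$ and $\sup_{\Delta(0,1)}|Q|=1$. Denote the bracket by $S$. The series $F(x):=\sum_i(-1)^iv^{(i)}(0)x^i/(\ga)_i$ converges for $|x|<1$.

For $i\ge0$, the coefficient of $x^{k+i}$ in $FQ$ equals $(-1)^{k+i}G^{(i)}(0)/(\ga-k)_i$. Indeed, for $v=(z-s)^\ga$ with $s<0$, both quantities equal $(-s)^\ga s^{-k-i}Q(s)$, by (\ref{kill}). Both are linear in $(v(0),\dots,v^{(k+i)}(0))$, and these special functions span all such vectors, by Vandermonde's determinant.

By Cauchy's inequalities, the first $k$ coefficients of $FQ$ are at most $C^{k+1}\sup_{\Delta(0,1/10)}|v|$. Since $|(\ga-k)_i|\ge|(\ga)_i|$, we get $|FQ|\le C^{k+1}S$ for $|x|\le3/4$.

Write $Q=q\prod(x-z_j)$, so that $|q|\prod(1+|z_j|)\ge1$. If $|z_j|>2$, then $|x-z_j|\ge(1+|z_j|)/3$ on the unit disc. For the other zeros, use $|x-z_j|\ge||x|-|z_j||$. A monic polynomial of degree $k'$ reaches the modulus $(l/4)^{k'}$ on any interval of length $l$. Hence $|Q|\ge C^{-k}$ on some circle centred at $0$ of radius in $[3/5,3/4]$.

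The $i$-th coefficient of $F$ is therefore at most $C^{k+1}S(5/3)^i$. Summing the Taylor series of $v$ on $\Delta(0,1/2)$ ends the proof.
\end{proof}

We write $z_n:=n+3/2$.

\begin{lemma}\label{lem:prop}
Let $D\ge\rho\ge2$. Let $Q$ have degree $k$ and supremum norm $1$ on a disc of radius $4D$ containing $\Delta(n,12\rho)$. Let $w$ be holomorphic on $\C\setminus(-\infty,n]$, with $|w|\le K_1$ on a subset of $[n+1,n+2]$ of measure $\eta$, where $K_1\ge1$. Suppose that $G:=\mathcal D_Qw'$ extends holomorphically to $\Delta(n,12\rho)$, and set
\begin{equation}\label{Nn}
N_n:=\sup_{\Delta(n,12\rho)}\log^+|G|-\sup_{\Delta(z_n,1/4)}\log^+|G| .
\end{equation}
Then, for $z\in\Delta(n,6\rho)\setminus(-\infty,n]$,
\[
\log|w(z)|\le\log K_1+C_\eta\big(N_n+(k+1)\log(D/\de_n(z))\big).
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:prop}]
Let $S:=\max(K_1,\sup_{\Delta(z_n,3/4)}|w|)$. By Cauchy's inequalities, $|w'|\le CS$ and $|G|\le C^{k+1}S$ on $\Delta(z_n,1/4)$. Hence $|G|\le e^{N_n}C^{k+1}S$ on $\Delta(n,12\rho)$.

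Join $z_n$ to $n+|z-n|$ along the real axis, and then to $z$ along a circle centred at $n$, avoiding the cut. On this path choose points $\zeta_0=z_n,\dots,\zeta_m=z$ with $|\zeta_{i+1}-\zeta_i|\le r_i/4$, where $r_i:=\dist(\zeta_i,(-\infty,n])$. This can be done with $m\le C\log(D/\de_n(z))$. One has
\[
\Delta(\zeta_{i+1},r_{i+1}/10)\subset\Delta(\zeta_i,r_i/2),\quad\Delta(\zeta_i,r_i)\subset\Delta(n,12\rho),\quad\sup_{\Delta(\zeta_i,r_i)}|Q|\ge\Big(\frac{r_i}{8D}\Big)^k .
\]
Apply Lemma~\ref{lem:disc} to $w'$ on these discs in turn, and integrate along the polygon with vertices $\zeta_i$. This gives
\begin{equation}\label{chain}
|w(z)|\le Se^{N_n}\big(D/\de_n(z)\big)^{C(k+1)}.
\end{equation}

In particular, $|w|\le S\Theta$ on $\Delta(z_n,1)$, where $\Theta:=e^{N_n}D^{C(k+1)}$. The compact set $\{t\in[n+1,n+2]:|w(t)|\le K_1\}$ has capacity at least $\eta/4$. Its harmonic measure in $\Delta(z_n,1)$ is therefore at least some $\theta=\theta(\eta)>0$ on $\Delta(z_n,3/4)$. The two-constants theorem \cite{Ran} yields $S\le K_1^\theta(S\Theta)^{1-\theta}$, so that $S\le K_1\Theta^{1/\theta}$. Insert this in (\ref{chain}).
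\end{proof}

\begin{lemma}\label{lem:av}
Let $D=R\rho$ with $R\ge100$ and $\rho\ge2$, and let $y\in\R$. Let $G$ be holomorphic on $\Delta(y,3D)$ with $\log^+|G|\le B$. The numbers (\ref{Nn}) satisfy
\[
\sum_{y\le n<y+D}N_n\le C\,\frac{\log R}{R}\,DB .
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:av}]
The function $\phi:=\log^+|G|$ is subharmonic, with values in $[0,B]$. By the Poisson--Jensen formula, on $\Delta(y,2D)$ one has $\phi(z)=\phi_0(z)+\int\log|z-\zeta|\,d\nu(\zeta)$, where $\nu\ge0$ has mass at most $CB$ and $|\nabla \phi_0|\le CB/D$. For real $t$ with $|t-z_n|<1/4$, it follows that
\[
N_n\le\sup_{\Delta(t,13\rho)}\phi-\phi(t)\le\frac{CB}R+\int\log\Big(1+\frac{13\rho}{|t-\zeta|}\Big)d\nu(\zeta).
\]
Integrate in $t$ and sum over $n$. The integral of the logarithm over any interval of length $2D$ is at most $C\rho\log R$.
\end{proof}

We can now prove the proposition.

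\begin{proof}[Proof of Proposition~\ref{prop:reg}]
We will choose an integer $R=R(\eta)\ge100$, a small $\sigma>0$, and integers $j_0<j_1$, in this order and independently of $T$ and of the path. Let
\[
D_j:=R^j,\qquad a_j:=\sigma\sqrt{D_j},
\]
and define $j_T$ by $D_{j_T}\le T<RD_{j_T}$. We take $D_{j_0}>\max(K,\rho_0)$.

For $j_0\le j\le j_T$, a \emph{tile} of level $j$ is an interval $I=[y,y+D)$ meeting $[0,T)$, where $D=D_j$ and $y\in D\mathbb Z$. Its \emph{window} is $(y-4D,y+D]$. The tile \emph{fails} if it contains fewer than $\eta D$ good integers, or if $c(y-4D,y+D]>D^{6/5}$. It is \emph{alive} if no tile containing it, itself included, fails.

Consider the maximal tiles that fail for the first reason. They are disjoint and lie in $[0,2T)$, so they contain at most $2\eta T$ good integers. By (H1), the tiles that fail for the second reason have total length at most $5MT\sum_{j\ge j_0}D_j^{-1/5}$, which is at most $\eta T$ for $j_0$ large. Hence, at each level, all but $3\eta T$ good integers lie in alive tiles.

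For an alive tile $I$ as above, let $k_I$ be the number of jumps of norm larger than $e^{a_j}$ in its window. Let $Q_I$ be a polynomial of degree $k_I$ that vanishes at their times and has supremum norm $1$ on $\Delta(y,4D)$. Set
\[
G_I:=\mathcal D_{Q_I}\Psi_{y-4D}',\qquad B_I:=\sup_{\Delta(y,3D)}\log^+|G_I|,\qquad e_I:=a_j+(k_I+1)\log D .
\]
The function $G_I$ is holomorphic on $\Delta(y,4D)$. By (\ref{kill}), for \emph{every} integer $n\in I$,
\begin{equation}\label{same}
G_I=\mathcal D_{Q_I}\big(\Psi_n-\Phi^{a_j}_{y-4D,n}\big)'\quad\text{off }(-\infty,n].
\end{equation}

\emph{Step 1: from $B_I$ to regularity.} Let $j>j_0$ and let $n\in I$ be good. Apply Lemma~\ref{lem:prop} with $\rho=D_{j-1}$ to the function in brackets in (\ref{same}). By (\ref{small}), one can take $\log K_1\le Ce_I$. Using (\ref{small}) once more, we find that $n$ is $(D_{j-1},A_{n,j})$-regular, where $A_{n,j}:=C_\eta(N_n+e_I)$.

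Let $U_j:=D_j\sum B_I$ and $E_j:=D_j\sum e_I$, both sums being over the alive tiles of level $j$. Let $S_j:=\sum A_{n,j}$, the sum being over the good integers in these tiles. Lemma~\ref{lem:av} gives
\begin{equation}\label{Sj}
S_j\le C_\eta\Big(\frac{\log R}R\,U_j+E_j\Big).
\end{equation}

\emph{Step 2: from regularity to $B_I$.} Suppose that an alive tile $I$ of length $D$ contains a $(D,A)$-regular integer $n$. Use (\ref{same}), (\ref{small}) and Cauchy's inequalities on $\Delta(z,\de_n(z)/2)$. For non-real $z\in\Delta(y,3D+1)$ they give
\[
\log^+|G_I(z)|\le C(A+e_I)\big(1+\log^+(1/|\Im z|)\big).
\]
The left side is subharmonic across the real axis. Averaging over unit discs, we obtain
\begin{equation}\label{BI}
B_I\le C(A+e_I).
\end{equation}
An alive tile of level $j-1$ contains at least $\eta D_{j-1}$ good integers. Averaging (\ref{BI}) over them gives $U_{j-1}\le C\eta^{-1}S_j+CE_{j-1}$. In view of (\ref{Sj}), we can fix $R=R(\eta)$ so that
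\begin{equation}\label{rec}
U_{j-1}\le R^{-4/5}U_j+C_\eta(E_j+E_{j-1}).
\end{equation}

\emph{Step 3: the top level.} Let $n$ be good. Let $w$ be the sum of the constant and the kernels in (H2), and of the kernels of the jumps larger than $e^{\sqrt T}$ in $(-20T,n]$. There are at most $T^{3/5}+M\sqrt T$ kernels, and $|\Psi_n-w|\le e^{3\sqrt T}\de_n^{-C}$ on $\Delta(n,6T)\setminus(-\infty,n]$.

Apply Lemma~\ref{lem:prop} with $\rho=D_{j_T}$, $D=3\rho$ and $Q$ vanishing at the base points of these kernels. Then $G=0$, so $n$ is $(D_{j_T},T^{2/3})$-regular for large $T$. At this level $k_I\le MT/a_{j_T}$, whence $e_I\le T^{2/3}$. So (\ref{BI}) gives $U_{j_T}\le CT^{5/3}$.

\emph{Step 4: choice of the scale.} Let $\nu_j$ be the number of jumps larger than $e^{a_j}$ in $(-20T,2T]$, and let $x_j:=a_j\nu_j/T$. Since $a_j$ grows geometrically, (H1) implies $\sum_jx_j\le2M$. Each jump lies in at most five windows of a given level. Therefore, for $j_0$ large,
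\[
\frac{E_j}{T\sqrt{D_j}}\le3\sigma+\frac{5\log R}{\sigma}\,jx_j .
\]
Divide (\ref{rec}) by $T\sqrt{D_{j-1}}$. The contraction factor becomes $R^{-3/10}\le1/2$. Iterating from the top level and using (\ref{Sj}), we get, for $j_0<j\le j_1$,
\begin{equation}\label{fin}
\frac{S_j}{T\sqrt{D_{j-1}}}\le C_\eta\Big(\sigma+\frac{y_j}{\sigma}\Big)+C_{\eta,j_1}T^{\frac16-\frac3{10}},\qquad y_j:=\sum_{i\ge0}2^{-i}(j+i)x_{j+i}.
\end{equation}
Now $\sum_jy_j/j\le2M\sum_i2^{-i}(1+i)=8M$. Choose $j_1$ such that $\sum_{j_0<j\le j_1}1/j\ge8M/\sigma^2$. Then $y_j\le\sigma^2$ for some $j\in(j_0,j_1]$.

For this $j$ and $\rho:=D_{j-1}$, (\ref{fin}) gives $S_j\le C_\eta\sigma T\sqrt\rho$ for large $T$. If $\sigma$ is small enough in terms of $\eps$ and $\eta$, at most $\eta T$ of the numbers $A_{n,j}$ exceed $\eps\sqrt\rho$. The proposition holds with $\mathcal R:=\{D_j:j_0\le j<j_1\}$.
\end{proof}

\subsection{Study of the lower bound}

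The function $z^{-\be}\Phi_{0,\ell}(z)=\int_{(0,\ell]}(1-s/z)^\be dZ(s)$ is holomorphic off $[0,\ell]$, including at infinity. Let $O(\ell,A)$ be the event that it is bounded by $e^A$ on $\{\dist(z,[0,\ell])\ge2\}$.

Let $\mathcal V$ be the space of compactly supported Lipschitz functions on $\R^d$. For $V\in\mathcal V$, set
\begin{gather*}
\Lambda_{\ell,\eps}(V):=\frac1\ell\log\E\Big[\exp\int_0^\ell V(Y(t))\,dt\,;\,O(\ell,\eps\sqrt\ell)\Big],\\
\Lambda_\eps:=\max\Big(0,\sup_{\ell\ge\eps^{-3}}\Lambda_{\ell,\eps}\Big).
\end{gather*}
As $\eps\downarrow0$, $\Lambda_\eps$ decreases to a limit $\Lambda_0$. We define
\[
\I_0(\mu):=\sup_{V\in\mathcal V}\Big\{\int V\,d\mu-\Lambda_0(V)\Big\}.
\]
This function is convex, nonnegative and lower semicontinuous, and $\I_0(0)=0$. It will turn out to be $\I$.

Fix $0<\kappa\le\tau<1/4$ and $x\in\R^d$. Let $\ell_1\ge\dots\ge\ell_P$ be larger than a constant $\ell_*(\tau)$, and let $A_p\ge\ell_p^{1/6}$. Set
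\[
u_0:=1+\kappa T/b,\qquad v_p:=u_{p-1}+\ell_p,\qquad u_p:=v_p+\tau\ell_p/b .
\]
The intervals $(u_{p-1},v_p]$ are the \emph{blocks}. The intervals $(1,u_0]$ and $(v_p,u_p]$ are the \emph{gaps}.

\begin{lemma}\label{lem:glue}
Let $T$ be large. Condition on $\F_1$ and on the noise in the blocks. Suppose that $\Omega_T$ holds and that the noise in block $p$, shifted to $(0,\ell_p]$, lies in $O(\ell_p,A_p)$ for each $p$. Then the following has conditional probability at least $\exp(-C_\kappa T^{2/3}-C_\tau\sum_pA_p^2)$: for all $p\ge1$,
\[
|\Psi_{u_p}(t)-x|\le\tau\quad\text{on}\quad\big([u_p,u_p+3\ell_p]\cap[2\kappa T,T]\big)\setminus\bigcup_{1\le q\le p}[u_q,u_q+\tau\ell_q].
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:glue}]
We treat the gaps from left to right. In the first one, apply Proposition~\ref{prop:steer}(i) with $h(z)=x-\Psi_1(u_0+z)$, $\lambda=b/\kappa$ and $A=2T^{1/3}$. This gives $|\Psi_{u_0}-x|\le\tau/2$ on $[2\kappa T,T]$.

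Set $\chi_0:=0$. In gap $p$, apply Proposition~\ref{prop:steer}(ii) with $\lambda=1+b/\tau$, $A=2A_p$ and
\[
h(z):=-(\Phi_{u_{p-1},v_p}+\chi_{p-1})(u_p+z),
\]
and put $\chi_p(t):=\sum_{i\le2}x_i(t-u_p)^{\be-i}$. The hypothesis on $h$ follows from $O(\ell_p,A_p)$ and from the form of $\chi_{p-1}$, because $(1+\lambda g/z)^\be$ is bounded by $C_\tau$ on the relevant domain. The function $r_p:=\Phi_{u_{p-1},u_p}+\chi_{p-1}-\chi_p$ then satisfies
\[
|r_p(t)|\le e^{-A_p}(t-u_p)^{-2}\quad\text{for }t\ge u_p+\tau\ell_p .
\]
The terms $\chi_q$ telescope:
\[
\Psi_{u_p}=\Psi_{u_0}+\chi_p+\sum_{q\le p}r_q .
\]
On the set in the lemma, $|\chi_p|\le9\ell_pe^{-A_p}$ and $\sum_{q\le p}|r_q|\le2\max_qe^{-A_q}$. Both are at most $\tau/4$ if $\ell_*$ is large.
\end{proof}

\begin{Prop}\label{prop:low}
Let $\I_0(\mu)<\infty$ and $\de>0$. Let $\mathcal U$ be a neighbourhood of the translate of $\mu$ by $x\in\R^d$. For all large $T$,
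\[
\PR(L_T\in\mathcal U\mid\F_1)\ge e^{-(\I_0(\mu)+\de)T}\quad\text{on }\Omega_T .
\]
\end{Prop}

\begin{proof}[Proof of Proposition~\ref{prop:low}]
It suffices to make $T^{-1}\int_0^T\mathbf V(X(t)-x)\,dt$ close to $y:=\int\mathbf V\,d\mu$, for a given $\mathbf V\in\mathcal V^m$. Fix a small $\tau$ and then a small $\eps$.

Let $J_\ell$ be the Legendre transform of $\xi\mapsto\Lambda_{\ell,\eps}(\xi\cdot\mathbf V)$ on $\R^m$. We discard the $\ell$ for which $O(\ell,\eps\sqrt\ell)$ is negligible. The Legendre transform of $\xi\mapsto\Lambda_\eps(\xi\cdot\mathbf V)$ is at most $\I_0(\mu)$ at $y$. By \cite[Theorem 16.5]{Roc}, it is the closed convex hull of the $J_\ell$ and of the transform of the zero function. Hence there are finitely many lengths $l_i\ge\eps^{-3}$, points $y_i$ and weights $\pi_i>0$ such that
\[
\sum\pi_i\le1,\qquad\Big|\sum\pi_iy_i-y\Big|\le\tau,\qquad\sum\pi_iJ_{l_i}(y_i)\le\I_0(\mu)+\tau .
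\]

Take $\lfloor(1-2\tau)\pi_iT/l_i\rfloor$ blocks of length $l_i$, arranged by decreasing length. Take $A_p=\eps\sqrt{\ell_p}$ and $\kappa=\tau$. Then $u_P\le T$. Require that every block satisfy its event $O$, and that for each $i$ the time average of $\mathbf V(Y_{u_{p-1}}(t))$ over the blocks of type $i$ be within $\tau$ of $y_i$. The blocks are independent, so by Cram\'er's theorem this has probability at least $\exp(-(\I_0(\mu)+2\tau)T)$ for large $T$.

Next require the event of Lemma~\ref{lem:glue}. Its conditional probability is at least $\exp(-C_\tau\eps^2T-o(T))$. Finally, by (\ref{dec}) and (\ref{dens}), given $\F_{u_P}$ the expected time that $X-x$ spends in the support of $\mathbf V$ during $[u_P,T]$ is $o(T)$, uniformly. So this time is at most $\tau T$ with conditional probability at least $1/2$.

Suppose that all these events occur. Outside a set of measure $C\tau T$, each $t\le u_P$ lies in a block $p$ and satisfies $|X(t)-x-Y_{u_{p-1}}(t)|\le\tau$. The time average of $\mathbf V(X-x)$ is thus within $C_{\mathbf V}\tau$ of $y$. It remains to choose $\tau$, and then $\eps$, small enough.
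\end{proof}

\subsection{Study of the upper bound}

\begin{Prop}\label{prop:up}
For every $V\in\mathcal V$,
\[
\limsup_{T\to\infty}\frac1T\log\E\exp\int_0^TV(X(t))\,dt\le\Lambda_0(V).
\]
\end{Prop}

\begin{proof}[Proof of Proposition~\ref{prop:up}]
We may take $T$ to be an integer. Let $V$ vanish outside the ball of radius $K_0\ge1$. Fix small $\tau,\eta,\eps$ and then a large $\rho_0$. Apply Lemma~\ref{lem:H} with $M_0=\|V\|_\infty+1$. The exceptional event contributes at most $1$ to the expectation, which is harmless since $\Lambda_0\ge0$.

On its complement, apply Proposition~\ref{prop:reg} with $K+K_0$ in place of $K$. This gives a scale $\rho\in\mathcal R$; put $A:=\eps\sqrt\rho$. In each interval $[i\rho,(i+1)\rho)$ containing at least two good $(\rho,A)$-regular integers, let $n$ and $n'$ be the first and the last. Call $[n,n']$ a \emph{segment}.

If $m$ is not good, then by (\ref{dec}) the time in $[m+1,m+2]$ at which $|X|\le K_0$ is at most $\eta$ plus the $m$-th term of (H3). Consequently,
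\begin{equation}\label{seg}
\int_0^TV(X)\,dt\le\sum_{[n,n']}\int_n^{n'}V(\Psi_n+Y_n)\,dt+\|V\|_\infty\Big(6\eta T+\frac{2T}{\rho}+5\Big).
\end{equation}

The function $(z-n)^{-\be}\Phi_{n,n'}(z)$ is holomorphic off $[n,n']$. Since $\Phi_{n,n'}=\Psi_{n'}-\Psi_n$, the logarithm of its norm is at most $CA(1+\log^+(1/|\Im z|))$ on $\Delta(n,5\rho)$. Average over the unit discs centred at distance $2$ from $[n,n']$, and use the maximum principle. This shows that the shifted noise of the segment lies in $O(n'-n,C_1A)$ for a constant $C_1$.

We are thus led to bound
\[
W:=\E\Big[\exp\int_0^\ell V(h(t)+Y(t))\,dt\,;\,O(\ell,C_1A)\Big],
\]
where $\ell\le\rho$, and $h$ is deterministic, holomorphic and bounded by $e^A$ on $\{\Re z>1,\ |z|<2\rho\}$, and real on the real axis. If $\ell<\tau\rho$, then $W\le\exp(\tau\rho\|V\|_\infty)$.

Otherwise, let $g:=\tau\rho/b$ and $\lambda:=b/\tau$. Intersect $O(\ell,C_1A)$ with the independent event of Proposition~\ref{prop:steer}(i). As $Y_{-g}=\Phi_{-g,0}+Y$ on $(0,\ell]$, on the intersection we have
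\[
\int_{-g}^\ell V(Y_{-g})\,dt\ge\int_0^\ell V(h+Y)\,dt-C_V\tau\rho .
\]
By integration by parts on $(-g,0]$, the shifted noise of $(-g,\ell]$ also lies in $O(\ell+g,C_\tau A)$. Here $C_\tau A\le\eps'\sqrt{\ell+g}$ with $\eps':=C_\tau\eps/\sqrt\tau$, and $\ell+g\ge(\eps')^{-3}$ for $\rho_0$ large. Since $0\le\Lambda_{\eps'}(V)\le\|V\|_\infty$, in both cases
\begin{equation}\label{W}
W\le\exp\big(\rho\,(\Lambda_{\eps'}(V)+C_V\tau+C_\tau\eps^2)\big).
\end{equation}

For each $\rho\in\mathcal R$ there are at most $(1+\rho^2)^{T/\rho+1}$ possible families of segments. Fix one family. The regularity of a left endpoint $n$ is an $\F_n$-measurable property, so we can condition successively on the $\F_n$, from right to left, and use (\ref{W}) with $h=\Psi_n(n+\cdot)$. Together with (\ref{seg}), this bounds the upper limit in the proposition by
\[
\Lambda_{\eps'}(V)+C_V\Big(\tau+\eta+\frac{\log\rho_0}{\rho_0}\Big)+C_\tau\eps^2 .
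\]
Let $\rho_0\to\infty$, then $\eps\to0$, and then $\tau,\eta\to0$.
\end{proof}

The two bounds can now be put together.

\begin{proof}[Proof of Theorem~\ref{th1}]
Proposition~\ref{prop:low} with $x=0$ gives the lower bound with rate $\I_0$. Since $\M$ is compact, Proposition~\ref{prop:up} and Chebyshev's inequality give the upper bound with the same rate \cite[Theorem 4.5.3]{DZ}. By Varadhan's lemma, $\Lambda(V)$ exists for all $V\in C_0(\R^d)$ and equals $\max_\mu\{\int V\,d\mu-\I_0(\mu)\}$. This implies $\I\le\I_0$. Since $\Lambda\le\Lambda_0$ on $\mathcal V$, also $\I\ge\I_0$.
\end{proof}

\section{Proof of Theorem~\ref{th2}}\label{sec3}

\begin{proof}[Proof of Part (i)]
Proposition~\ref{prop:low} and the upper bound show that a translation cannot increase $\I$. Hence it preserves $\I$. By self-similarity, $(L_T)_c$ has the law of $L_{c^{1/H}T}$, and the scaling relation follows from the uniqueness of the rate function.
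\end{proof}

\begin{proof}[Proof of Part (ii)]
Let $q:=1+Hd$ and $0\le V\in\mathcal V$, $V\ne0$. By (\ref{dec}), (\ref{dens}) and H\"older's inequality,
\[
\E\Big[\int_s^{s+t}V(X(r))\,dr\,\Big|\,\F_s\Big]\le C\|V\|_q\int_0^tr^{-Hd/q}dr=C\|V\|_q\,t^{1/q}.
\]
This is at most $1/2$ for $t=c\|V\|_q^{-q}$. Expand the exponential and condition successively (Khas'minskii's argument). This gives $\E[\exp\int_s^{s+t}V(X)\,dr\mid\F_s]\le2$, whence $\Lambda(V)\le C\|V\|_q^q$.

Thus $\int V\,d\mu\le\I(\mu)+C\|V\|_q^q$. Optimizing over the multiples of $V$ gives $\int V\,d\mu\le C\,\I(\mu)^{1/p}\|V\|_q$, where $p=1+1/(Hd)$ is the conjugate exponent. The assertion follows by duality.
\end{proof}

\begin{proof}[Proof of Part (iii)]
Fix $\tau=1/5$, a length $\ell>\ell_*(\tau)$, and $A\ge\ell^{1/6}$ with $\PR(O(\ell,A))>0$. Apply Lemma~\ref{lem:glue} with $x=0$ and just enough blocks of length $\ell$ to have $u_P\ge T$. There is $C_2$, independent of $\kappa$, such that for large $T$, with probability at least $e^{-C_2T}$,
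\[
|X(t)-Y_{u_p}(t)|\le1\quad\text{for a.e. }t\in[u_{p+1},u_{p+2}]\cap[2\kappa T,T]\text{ and all }p\ge1 .
\]
As for (H3), for each $i\ge1$ there is $K_i$, independent of $\kappa$, with the following property. The total measure of those $t$ for which $|Y_{u_p}(t)|>K_i$ exceeds $T/i$ with probability at most $e^{-(C_2+1)T}$.

By the upper bound, for every $m$ and $\kappa$ the closed set
\[
\big\{\mu:\ \mu(|x|\le K_i+1)\ge1-1/i-2\kappa\text{ for all }i\le m\big\}
\]
meets the compact set $\{\I\le C_2\}$. Letting $m\to\infty$ and $\kappa\to0$, we find a probability measure of finite rate. By Part (i) and convexity, finite mixtures of translates of its dilates have finite rate. These mixtures are dense in $\M$.
\end{proof}

\section{Proofs of Theorem~\ref{th3} and Corollary~\ref{cor}}\label{sec4}

\begin{proof}[Proof of Theorem~\ref{th3}]
By self-similarity, $\widehat L_t$ has the law of $L_{\log\log t}$. Let $t_n:=\exp(n/\log n)$. If a closed set $\mathcal C$ is disjoint from $\{\I\le1\}$, then $\inf_{\mathcal C}\I>1$, so $\sum_n\PR(\widehat L_{t_n}\in\mathcal C)<\infty$. Since $t_{n+1}/t_n\to1$, the families $(\widehat L_t)$ and $(\widehat L_{t_n})$ have the same limit points. By the Borel--Cantelli lemma, these all lie in $\{\I\le1\}$.

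Conversely, let $\I(\mu)<1$ and let $\mathcal U$ be a neighbourhood of $\mu$. Choose $\theta>1$ with $\theta\,\I(\mu)<1$. Set $t_n':=\exp(n^\theta)$ and $s_n:=t_n'/\log\log t_n'$. For large $n$, the event $\{\widehat L_{t_n'}\in\mathcal U\}$ belongs to $\F_{s_{n+1}}$.

Proposition~\ref{prop:low}, after scaling, provides events $\Omega_n'\in\F_{s_n}$ with $\PR(\Omega_n')\to1$ such that
\[
\PR(\widehat L_{t_n'}\in\mathcal U\mid\F_{s_n})\ge n^{-1}\mathbf 1_{\Omega_n'} .
\]
The ratio of $\sum_{n\le N}n^{-1}\mathbf 1_{\Omega_n'}$ to $\sum_{n\le N}n^{-1}$ tends to $1$ in $L^1$, so the first series diverges almost surely. By L\'evy's conditional Borel--Cantelli lemma, $\widehat L_{t_n'}\in\mathcal U$ infinitely often.

Finally, $\{\I<1\}$ is dense in $\{\I\le1\}$, because $\I$ is convex and $\I(0)=0$. A countable base of $\M$ completes the proof.
\end{proof}

For the corollary we need one more lemma. Let $\varphi_r$ be the centred Gaussian density with covariance $r^2\mathrm{Id}$.

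\begin{lemma}\label{lem:loc}
Let $Hd<1$. As $r\to0$, $\int_0^T\varphi_r(X(t))\,dt$ converges in $L^2$; its limit is $\LT(T)$. For all $\de>0$,
\[
\lim_{r\to0}\limsup_{T\to\infty}\frac1T\log\PR\Big(\Big|\frac{\LT(T)}T-\int\varphi_r\,dL_T\Big|>\de\Big)=-\infty .
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:loc}]
For a measurable function $f$ and $v\le1$, let $\Xi_r:=\int_0^v\varphi_r(f(t)+Y(t))\,dt$. Successive conditioning and (\ref{dens}) give
\[
\E\,\Xi_r^m\le m!\int_{0=t_0<t_1<\dots<t_m<1}\prod_{i=1}^m C(t_i-t_{i-1})^{-Hd}\,dt\le C^m(m!)^{Hd}.
\]
So every exponential moment of $\Xi_r$ is bounded uniformly in $r$, $v$ and $f$.

For $s<t$, the characteristic function of $(Y(s),Y(t))$ at $(\xi,\zeta)$ is at most
\[
\exp\Big(-c|\zeta|^\al(t-s)^{\al H}-c\int_0^s|\xi(s-u)^\be+\zeta(t-u)^\be|^\al du\Big).
\]
If $\xi_0$ minimizes the last integral for a given $\zeta$, the quasi-triangle inequality shows that this integral is at least $c|\xi-\xi_0|^\al s^{\al H}$. The characteristic function therefore has integral at most $Cs^{-Hd}(t-s)^{-Hd}$. By Fourier inversion and dominated convergence, $\Xi_r$ converges in $L^2$ to some $\Xi_0$, uniformly in $v$ and $f$.

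Hence, for each $\lambda>0$ and all small $r$, one has $\E\exp(\lambda|\Xi_r-\Xi_0|)\le2$ for all $v$ and $f$. Condition at integer times and use (\ref{dec}). The probability in the lemma is then at most $2^{T+1}e^{-\lambda\de T}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
By Lemma~\ref{lem:loc} and the lower bound of Theorem~\ref{th1}, the functions $\mu\mapsto\int\varphi_r\,d\mu$ are uniformly Cauchy on each level set of $\I$. Their limit $F$ is thus continuous on these sets. By the extended contraction principle \cite[Theorem 4.2.23]{DZ}, $\LT(T)/T$ satisfies a large deviation principle with rate $x\mapsto\inf\{\I(\mu):F(\mu)=x\}$.

One has $F(\mu_c)=c^{-d}F(\mu)$. By Theorem~\ref{th2}(i), the rate therefore equals $\vartheta x^{1/(Hd)}$ for $x>0$, where $\vartheta:=\inf\{\I(\mu):F(\mu)=1\}$. This number is positive, since the level sets are compact and $\I$ vanishes only at $0$. It is finite: take a nonzero measure of finite rate, and translate to the origin a Lebesgue point at which its density is positive. As $\LT(T)/T$ has the law of $T^{-Hd}\LT(1)$, the first assertion follows.

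Let $\widehat\LT(t):=t^{Hd-1}(\log\log t)^{-Hd}\LT(t)$. The pair $(\widehat\LT(t),\widehat L_t)$ has the law of $(\LT(T)/T,L_T)$ with $T=\log\log t$. Let $\de>0$ and $t_n=\exp(n/\log n)$. For small $r$, Lemma~\ref{lem:loc} and the Borel--Cantelli lemma give $|\widehat\LT(t_n)-\int\varphi_r\,d\widehat L_{t_n}|\le\de$ for all large $n$. By Theorem~\ref{th3},
\[
\limsup_{n\to\infty}\widehat\LT(t_n)=\max\{F(\mu):\I(\mu)\le1\}=\vartheta^{-Hd}\quad\text{a.s.}
\]
Since $\LT$ is nondecreasing and $t_{n+1}/t_n\to1$, the second assertion follows.
\end{proof}

\begin{thebibliography}{99}
\bibitem{CLRS} X. Chen, W. V. Li, J. Rosi\'nski, Q.-M. Shao, Large deviations for local times and intersection local times of fractional Brownian motions and Riemann--Liouville processes, Ann. Probab. 39 (2011) 729--778.
\bibitem{DD} I. Daubechies, R. DeVore, Approximating a bandlimited function using very coarsely quantized data: a family of stable sigma-delta modulators of arbitrary order, Ann. of Math. 158 (2003) 679--710.
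\bibitem{DZ} A. Dembo, O. Zeitouni, Large Deviations Techniques and Applications, 2nd ed., Springer, 1998.
\bibitem{DF} H. Donnelly, C. Fefferman, Nodal sets of eigenfunctions on Riemannian manifolds, Invent. Math. 93 (1988) 161--183.
\bibitem{DV75} M. D. Donsker, S. R. S. Varadhan, Asymptotic evaluation of certain Markov process expectations for large time, I and III, Comm. Pure Appl. Math. 28 (1975) 1--47 and 29 (1976) 389--461.
\bibitem{DV77} M. D. Donsker, S. R. S. Varadhan, On laws of the iterated logarithm for local times, Comm. Pure Appl. Math. 30 (1977) 707--753.
\bibitem{Ince} E. L. Ince, Ordinary Differential Equations, Dover, 1956.
\bibitem{LR} J. R. Le\'on, A. Rouault, Large deviations and Wschebor's theorems, arXiv:1904.01255.
\bibitem{LS} M. Lifshits, T. Simon, Small deviations for fractional stable processes, Ann. Inst. H. Poincar\'e Probab. Statist. 41 (2005) 725--752.
\bibitem{Ran} T. Ransford, Potential Theory in the Complex Plane, Cambridge University Press, 1995.
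\bibitem{Roc} R. T. Rockafellar, Convex Analysis, Princeton University Press, 1970.
\bibitem{ST} G. Samorodnitsky, M. S. Taqqu, Stable Non-Gaussian Random Processes, Chapman and Hall, 1994.
\bibitem{Song} X. Song, Large deviations for functionals of some self-similar Gaussian processes, arXiv:1802.04224.
\bibitem{Tak} K. Takashima, Sample path properties of ergodic self-similar processes, Osaka J. Math. 26 (1989) 159--189.
\end{thebibliography}

\end{document}
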